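\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\D{\mathbb D}
\def\T{\mathbb T}

\begin{document}

\title[A short proof of critical cyclicity on the bidisk]
{A short proof of critical cyclicity in Dirichlet-type spaces on the bidisk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathcal D_\beta(\D^2)$ be the space of holomorphic functions
$\sum a_{kl}z_1^kz_2^l$ on the bidisk with
\[
   \sum_{k,l\ge0}|a_{kl}|^2(k+l+1)^\beta<+\infty .
\]
Beslikas and Torkinejad Ziarati proved that for each $\beta_c\in(0,2]$ some
$f\in\mathcal D_2(\D^2)$ is cyclic in $\mathcal D_\beta(\D^2)$ exactly when
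$\beta\le\beta_c$, and that $2-\beta_c$ is the Hausdorff dimension of the zero
set of their function on $\T^2$. We give a short, self-contained proof. One
explicit formula for $f$ and one argument cover all values of $\beta_c$.
\end{abstract}

\keywords{Dirichlet-type spaces, cyclic vectors, Cantor sets, radial dilations}

\maketitle

\section{Introduction and main result}

\subsection{Cyclicity in Banach spaces}
Suppose that $\mathcal A$ is a Banach space of holomorphic functions in which
the polynomials are dense and act as bounded multipliers. We write $[f]$ for
the closure of the set of polynomial multiples of $f\in\mathcal A$. The function
$f$ is \emph{cyclic} when $[f]=\mathcal A$, which happens precisely when
$1\in[f]$. Weakening the norm preserves this condition. In a scale of spaces it
is therefore natural to ask at which index a given function stops being cyclic.

\subsection{Overview of the unit disc}
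By Beurling's theorem \cite{Beurling}, the cyclic vectors of $H^2(\D)$ are the
outer functions. In the Dirichlet space, Brown and Shields \cite{BS} found a
further necessary condition: the boundary zero set must have capacity zero.
El-Fallah, Kellay and Ransford \cite{EKR} proved a converse, in weighted
Dirichlet spaces, for outer functions that are continuous up to the boundary
and whose zero set is a generalized Cantor set. The behavior at the critical
index itself is delicate, as the examples of Vavitsas, Wu and Zarvalis
\cite{VWZ} show.

\subsection{Overview of the unit ball and bidisk}
For $\beta\in\mathbb R$, the space $\mathcal D_\beta=\mathcal D_\beta(\D^2)$
consists of the holomorphic functions $g=\sum_{k,l\ge0}a_{kl}z_1^kz_2^l$ on
$\D^2$ such that
\[
   \|g\|_\beta^2:=\sum_{k,l\ge0}|a_{kl}|^2(k+l+1)^\beta<+\infty .
\]
Its cyclic polynomials were determined by Torkinejad Ziarati \cite{TZ1} and by
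Nailwal and Zalar \cite{NZ}. Sampat \cite{Sampat} has extended this
classification to products of balls. On the bidisk, a polynomial with no zeros
in $\D^2$ and at least one zero on $\T^2$ stops being cyclic after $\beta=1$ or
after $\beta=2$, so other indices require other functions. On the unit ball of
$\mathbb C^2$, examples with a continuum of critical indices were constructed
in \cite{TZ2}.

\subsection{Critical cyclicity and main result}
Write $\mathcal Z(f)$ for the zero set of $f$ and $\dim_H$ for Hausdorff
dimension. The following theorem is due to Beslikas and Torkinejad Ziarati
\cite{BTZ}.

\begin{thm}\label{thm:main}
For every $\beta_c\in(0,2]$ there is a function
$f\in\mathcal D_2(\D^2)\cap\mathcal C(\overline{\D^2})$ which is cyclic in
$\mathcal D_\beta(\D^2)$ if and only if $\beta\le\beta_c$, and for which
\[
   \beta_c=2-\dim_H\bigl(\mathcal Z(f)\cap\T^2\bigr).
\]
\end{thm}

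The proof in \cite{BTZ} restricts to the bidisk functions on a ball that come
from the interpolation theorems of Bruna--Ortega \cite{BO} and
Chaumat--Chollet \cite{CC}. It has two cases. Radial dilations are used for
$\beta_c\le1$. For $\beta_c>1$ it combines a lifting operator, a division lemma
for multipliers, and analytic continuation in a complex exponent.

We replace these steps by two observations. First, an explicit formula gives a
Lipschitz function $f$ whose modulus is comparable to the distance to
$E\times E$, where $E\subset\T$ is a Cantor set (a point if $\beta_c=2$).
Second, with $f_r(z)=f(rz)$, the \emph{square} of $1-f/f_r$ stays bounded in
$\mathcal D_{\beta_c}$. This follows from two Hardy space estimates and
H\"older's inequality, and it makes radial dilations work on the whole range
$0<\beta_c\le2$.

Several ingredients have earlier sources. The dilation method is taken from
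\cite{BS,KKRS}, and it was applied to functions comparable to a power of a
distance in \cite{TZ2,BTZ}. Potentials of measures carried by a boundary set
are a known tool in interpolation problems; see \cite{BO,Gudayol}. H\"older's
inequality between the norms $\|\cdot\|_\beta$ is also among the tools of
\cite{Sampat}. Our noncyclicity proof is the duality argument of \cite{BS}. No
result from these papers is assumed below.

\section{Preliminaries}

\subsection{Basics and notation}
Let $m$ be normalized arc length on $\T$, let $m_2=m\times m$, and let
$R=z_1\partial_1+z_2\partial_2$, where $\partial_j=\partial/\partial z_j$.
Parseval's identity gives
\begin{equation}\label{eq:norms}
   \|g\|_0^2=\sup_{0<t<1}\int_{\T^2}|g(t\zeta)|^2\,dm_2(\zeta),
   \qquad
   \|g\|_2=\|g+Rg\|_0 .
\end{equation}
H\"older's inequality, applied to the Taylor coefficients, gives
\begin{equation}\label{eq:holder}
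   \|g\|_\beta\le\|g\|_0^{1-\beta/2}\,\|g\|_2^{\beta/2},
   \qquad 0\le\beta\le2 .
\end{equation}
We write $[f]_\beta$ for the subspace $[f]$ formed in $\mathcal D_\beta$.

\begin{rem}\label{rem:mult}
If $f$ and $Rf$ are bounded, then \eqref{eq:norms} and the product rule show
that $\|fg\|_2\le(\|f\|_\infty+\|Rf\|_\infty)\|g\|_2$. In particular,
$f\in\mathcal D_2$. Approximating $g$ by its Taylor polynomials, we also get
$fg\in[f]_2\subset[f]_\beta$ for all $g\in\mathcal D_2$ and $\beta\le2$.
\end{rem}

\subsection{Notational conventions}
The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided inequalities
up to positive constants. These constants may depend on the exponents and
measures that have been fixed, but never on the points involved or on the
dilation parameter $r$. The open Euclidean ball with center $\zeta$ and radius
$t$ is $B(\zeta,t)$. For a measure $\mu$ on $\T$ we put
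$\widehat\mu(k)=\int\xi^k\,d\mu(\xi)$.

\subsection{Tools for the proofs}

\begin{defn}
Let $0\le d\le1$. A probability measure $\mu$ on $\T$ with support $E$ is
\emph{$d$-regular} if $\mu(B(\zeta,t))\asymp t^d$ for $\zeta\in E$ and
$0<t\le2$.
\end{defn}

A point mass is $0$-regular and $m$ is $1$-regular. For $0<d<1$ the usual
Cantor measure is an example. Indeed, put $\lambda=2^{-1/d}<1/2$ and let $\mu$
be the distribution of $\exp(i\sum_{n\ge1}\varepsilon_n\lambda^n)$, where the
digits $\varepsilon_n$ are independent and uniform in $\{0,1\}$. Two digit
sequences that first differ in place $n$ give points at distance
$\asymp\lambda^n$, and prescribing the first $n$ digits has probability
$2^{-n}=(\lambda^n)^d$. Hence $\mu$ is $d$-regular.

We need only one estimate for such measures.

\begin{lem}\label{lem:potential}
Let $\mu$ be $d$-regular with support $E$, and put
$\rho(w)=\operatorname{dist}(w,E)$. For each $s>d$,
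\[
   \int\frac{d\mu(\xi)}{|w-\xi|^s}\asymp\rho(w)^{d-s},\qquad w\in\D .
\]
\end{lem}

\begin{proof}
Choose $\zeta\in E$ with $|w-\zeta|=\rho(w)=:t$. By the triangle inequality,
$|w-\xi|\asymp t+|\xi-\zeta|$ for $\xi\in E$. Thus $B(\zeta,t)$ contributes
$\asymp t^{d-s}$ to the integral. For $j\ge0$, the annulus
$2^jt\le|\xi-\zeta|<2^{j+1}t$ contributes $\lesssim(2^jt)^{d-s}$, and these
bounds sum to $\lesssim t^{d-s}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We construct $f$, then prove noncyclicity above $\beta_c$, and finally prove
cyclicity up to $\beta_c$. Throughout the section,
\[
   d:=1-\frac{\beta_c}{2}\in[0,1),
\]
$\mu$ is a fixed $d$-regular measure with support $E$, and
$\rho(w)=\operatorname{dist}(w,E)$. Note that $\rho(w)\ge1-|w|$. The measure
$\mu\times\mu$ gives mass $\asymp t^{2d}$ to balls of radius $t\le1$ centered
on its support $E\times E$. By the standard computation of dimension from such
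a measure \cite[Theorem~5.7]{Mattila},
\begin{equation}\label{eq:dim}
   \dim_H(E\times E)=2d=2-\beta_c .
\end{equation}

\subsection{From the unit disc to the bidisk}
Fix an integer $N\ge1$ with $s:=d+1/N<1$, and set
\[
   F(w):=\int\frac{d\mu(\xi)}{(1-\overline\xi w)^s},\qquad w\in\D,
\]
using the principal branch. The integrand takes values in the convex sector
$S=\{x\ne0:|\arg x|\le s\pi/2\}$, on which $\operatorname{Re}x\asymp|x|$.
Since $|1-\overline\xi w|=|w-\xi|$, Lemma~\ref{lem:potential} with the exponents
$s$ and $s+1$ gives $|F|\asymp\rho^{-1/N}$ and $|F'|\lesssim\rho^{-1/N-1}$.
Consequently $u:=1/F$ is holomorphic on $\D$ and satisfies
\begin{equation}\label{eq:u}
   u(\D)\subset S,\qquad |u|^N\asymp\rho,\qquad |u'/u|\lesssim1/\rho .
\end{equation}

Write $u_j=u(z_j)$ and $u_j'=u'(z_j)$. As $u_1,u_2\in S$, we have
$|u_1+u_2|\asymp|u_1|+|u_2|$. The function $(u_1+u_2)^N$ therefore has the size
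we want. Its gradient need not be bounded, and we correct this by an invertible
factor. Take the polynomial
\[
   Q(t):=1-(1-t^N)^N,
\]
familiar from the lifting of idempotents. Then $t^N$ divides $Q(t)$, and
$(1-t)^N$ divides $1-Q(t)$. In particular $Q(t)-t$ vanishes at $0$ and $1$, so
there is a polynomial $P$ with
\[
   t+t(1-t)P'(t)=Q(t).
\]
Our function is
\begin{equation}\label{eq:f}
   f:=(u_1+u_2)^N e^{NP(\tau)},
   \qquad\text{where}\quad \tau:=\frac{u_1}{u_1+u_2}.
\end{equation}

\begin{prop}\label{prop:construction}
The function $f$ is holomorphic on $\D^2$, has bounded gradient, and satisfies
\begin{equation}\label{eq:size}
   |f(z)|\asymp\rho(z_1)+\rho(z_2),\qquad z\in\D^2 .
\end{equation}
In particular, $f\in\mathcal D_2$, and $f$ extends to a Lipschitz function on
$\overline{\D^2}$ with zero set $E\times E$.
\end{prop}

\begin{proof}
The function $\tau$ is holomorphic and bounded, so $|f|\asymp|u_1+u_2|^N$.
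Together with \eqref{eq:u}, this gives \eqref{eq:size}. Next,
\[
   \partial_1\tau=\tau(1-\tau)\frac{u_1'}{u_1},
   \qquad
   \partial_2\tau=-\tau(1-\tau)\frac{u_2'}{u_2}.
\]
Logarithmic differentiation of \eqref{eq:f} and the choice of $P$ yield
\[
   \partial_1f=Nf\,Q(\tau)\frac{u_1'}{u_1},
   \qquad
   \partial_2f=Nf\,\bigl(1-Q(\tau)\bigr)\frac{u_2'}{u_2}.
\]
By the divisibility properties of $Q$ and the boundedness of $\tau$,
\[
   |fQ(\tau)|\lesssim|f\tau^N|\asymp|u_1|^N,
   \qquad
   |f\,(1-Q(\tau))|\lesssim|f\,(1-\tau)^N|\asymp|u_2|^N .
\]
Hence $|\partial_jf|\lesssim|u_j|^N|u_j'/u_j|\lesssim1$ by \eqref{eq:u}. The
last assertions follow from Remark~\ref{rem:mult}, the convexity of $\D^2$, and
\eqref{eq:size}.
\end{proof}

\subsection{Proof of noncyclicity: \texorpdfstring{$\beta>\beta_c$}{beta > beta c}}

\begin{prop}\label{prop:noncyclic}
If $\beta>\beta_c$, then $\inf_p\|1-pf\|_\beta>0$, where $p$ ranges over all
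polynomials and the norm is allowed to be infinite. Thus $f$ is not cyclic in
$\mathcal D_\beta$.
\end{prop}

\begin{proof}
For $0<r<1$, Lemma~\ref{lem:potential} with exponent $1$ gives
\[
   \sum_{k\ge0}|\widehat\mu(k)|^2r^k
   =\iint\frac{d\mu(\xi)\,d\mu(\zeta)}{1-r\zeta\overline\xi}
   \lesssim(1-r)^{d-1}.
\]
Since $(n+1)^{-\beta}\lesssim\int_0^1r^n(1-r)^{\beta-1}\,dr$ for $n\ge0$, it
follows that
\[
   I:=\sum_{k,l\ge0}\frac{|\widehat\mu(k)\widehat\mu(l)|^2}{(k+l+1)^\beta}
   \lesssim\int_0^1(1-r)^{2d-2}(1-r)^{\beta-1}\,dr
   =\frac1{\beta-\beta_c}.
\]
Let $p$ be a polynomial and write $1-pf=\sum a_{kl}z_1^kz_2^l$. This function
is continuous on $\overline{\D^2}$ and equals $1$ on $E\times E$. By the
Cauchy--Schwarz inequality,
\[
   1=\int(1-pf)\,d(\mu\times\mu)
   =\lim_{r\to1}\sum_{k,l\ge0}a_{kl}r^{k+l}\widehat\mu(k)\widehat\mu(l)
   \le I^{1/2}\|1-pf\|_\beta. \qedhere
\]
\end{proof}

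\subsection{Proof of cyclicity: \texorpdfstring{$\beta\le\beta_c$}{beta <= beta c}}

\begin{prop}\label{prop:cyclic}
If $\beta\le\beta_c$, then $f$ is cyclic in $\mathcal D_\beta$.
\end{prop}

\begin{proof}
We only need to show that $1\in[f]_{\beta_c}$. For $0<r<1$, put
\[
   \delta:=1-r,\qquad f_r(z):=f(rz),\qquad v_r:=1-\frac f{f_r}.
\]
By \eqref{eq:size}, $|f_r|\gtrsim\delta$ on $\D^2$. For fixed $r$, the function
$(1+v_r)/f_r$ is thus bounded with bounded gradient, and so belongs to
$\mathcal D_2$. Remark~\ref{rem:mult} gives
\begin{equation}\label{eq:member}
   1-v_r^2=f\cdot\frac{1+v_r}{f_r}\in[f]_{\beta_c}.
\end{equation}

Since $f$ is Lipschitz, we have on $\D^2$
\[
   |v_r|\lesssim\frac\delta{|f_r|}\lesssim1,
   \qquad
   |Rv_r|=\frac{|(1-v_r)R(f_r)-Rf|}{|f_r|}\lesssim\frac1{|f_r|}.
\]
Therefore
\begin{equation}\label{eq:pointwise}
   |v_r^2|\lesssim\delta^2|f_r|^{-2},
   \qquad
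   |v_r^2+R(v_r^2)|\lesssim\delta\,|f_r|^{-2}.
\end{equation}

We next estimate the Hardy norm of $f_r^{-2}$, which is holomorphic near
$\overline{\D^2}$. By \eqref{eq:size}, $|f(z)|^2\gtrsim\rho(z_1)\rho(z_2)$, so
the integral over $\T^2$ splits into a product:
\[
   \|f_r^{-2}\|_0
   \lesssim\int_\T\frac{dm(\zeta)}{\rho(r\zeta)^2}
   \asymp\iint\frac{dm(\zeta)\,d\mu(\xi)}{|r\zeta-\xi|^{2+d}}
   \asymp\delta^{-1-d}.
\]
The last two steps are Lemma~\ref{lem:potential} with exponent $2+d$, first for
$\mu$ and then for $m$ (note that $|r\zeta-\xi|=|r\xi-\zeta|$). From
\eqref{eq:norms} and \eqref{eq:pointwise} we obtain
\[
   \|v_r^2\|_0\lesssim\delta^{1-d},
   \qquad
   \|v_r^2\|_2\lesssim\delta^{-d}.
\]
As $\beta_c/2=1-d$, inequality \eqref{eq:holder} now gives
\[
   \|v_r^2\|_{\beta_c}\lesssim(\delta^{1-d})^{d}\,(\delta^{-d})^{1-d}=1 .
\]
Thus $v_r^2$ is bounded in $\mathcal D_{\beta_c}$. Its Taylor coefficients tend
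to $0$ as $r\to1$, because $\|v_r^2\|_0\to0$. Hence $v_r^2\to0$ weakly in
$\mathcal D_{\beta_c}$. Closed subspaces are weakly closed, so
\eqref{eq:member} implies $1\in[f]_{\beta_c}$.
\end{proof}

Theorem~\ref{thm:main} follows from \eqref{eq:dim} and
Propositions~\ref{prop:construction}, \ref{prop:noncyclic} and
\ref{prop:cyclic}.

\begin{rem}
The capacity of the zero set has the same threshold, as the definition of a
critically cyclic function in \cite{BTZ} requires. Up to constants, the
$\beta$-energy of a probability measure $\nu$ on $\T^2$ is
\[
   \sum_{k,l\ge0}(k+l+1)^{-\beta}\Bigl|\int\zeta_1^k\zeta_2^l\,d\nu\Bigr|^2,
\]
and a compact set has positive $\beta$-capacity when it carries a probability
measure of finite energy. For $\beta>\beta_c$, we saw that $\mu\times\mu$ is
such a measure on $E\times E$. For $\beta\le\beta_c$ there is none. Indeed, the
last display in the proof of Proposition~\ref{prop:noncyclic} would apply to
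it, contradicting Proposition~\ref{prop:cyclic}.
\end{rem}

\section{AI disclosure}
This note was written by an AI system.

\end{document}
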